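\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\LTr}{LTr}
\DeclareMathOperator{\RTr}{RTr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\res}{res}
\def\id{{\rm id}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\PP{{\mathcal P}}
\def\T{{\mathcal T}}
\def\Z{{\mathcal Z}}
\def\EE{{\mathbb E}}
\def\BA{{\mathbf A}}
\def\BB{{\mathbf B}}
\def\eps{\varepsilon}
\def\la{\lambda}
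\def\ka{\kappa}
\def\sig{\sigma}
\def\ph{\varphi}
\def\ol{\overline}
\def\wt{\widetilde}
\def\opp{^{\rm opp}}

\title{Braided products of full centres without modularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bischoff, Kawahigashi, Longo and Rehren proved that, in a modular C* tensor category, the minimal central projections of the braided product of two full centres $Z[\BA]$ and $Z[\BB]$ are labelled by the irreducible $\BA$-$\BB$-bimodules. We remove the hypothesis of modularity. The braiding may be degenerate, and there may be infinitely many sectors, in which case the full centres have infinite index. The centre of the braided product is $L^\infty(X,\mu)$, and the compact space $X$ of boundary conditions is in bijection with the irreducible $\BA$-$\BB$-bimodules equipped with a half-braiding, modulo an action of the category. The ordinary bimodules are dense in $X$ if and only if the braiding is non-degenerate. They have measure zero if there are infinitely many sectors, and they exhaust $X$ only in the modular case. Boundary conditions between intermediate extensions, in particular between any two local extensions of finite index, are double cosets in $X$.
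\end{abstract}

\tableofcontents

\section{Introduction}

A finite-index extension of an infinite factor is encoded by a Q-system \cite{L94}. In a braided category, a Q-system may be commutative, and two Q-systems have a braided product. In conformal quantum field theory, the first notion describes local extensions \cite{LR95}, and the second describes a transparent boundary between two of them \cite{BKLR2}. A boundary condition assigns values to the central elements of the braided product. One therefore wants to know this centre.

The main theorem of Bischoff, Kawahigashi, Longo and Rehren \cite[Thm.~4.44]{BKLR}, which builds on \cite{FFRS,KR}, treats the full centres $Z[\BA]$, $Z[\BB]$ of two simple Q-systems in a \emph{modular} category $\C$. It gives a bijection between the minimal central projections of their braided product and the irreducible $\BA$-$\BB$-bimodules. Thus two-dimensional boundary conditions are classified by chiral data. The proof uses the unitarity of the $S$-matrix and a count of the bimodules. Neither is available if the braiding is degenerate or if $\C$ has infinitely many sectors.

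We give the classification for an arbitrary braided C* tensor category. Bimodules have to be replaced by \emph{twisted bimodules}: possibly infinite direct sums of bimodules, with a half-braiding relative to $\alpha$-induction. The category $\C$ acts on these through its opposite braiding. Thm.~\ref{t:main} states that the boundary conditions are exactly the classes of irreducible twisted bimodules under this action. Thm.~\ref{t:cosets} describes the boundary conditions between intermediate extensions as double cosets. Thm.~\ref{t:ord} locates the ordinary bimodules among the twisted ones. It contains the classification of \cite{BKLR}, and shows that this classification holds \emph{only} for modular categories.

Much of the later work stays in the modular setting. Bischoff \cite{B} described the hypergroup of a finite-index inclusion of completely rational nets by double cosets, see also \cite{GR}. Huston, Burnell, Jones and Penneys \cite{HBJP} interpreted the minimal projections associated with two commutative algebras as the summands of a composite domain wall. For degenerate \emph{rational} categories and trivial Q-systems, the problem reduces to finding the characters of the fusion ring. These can be read off from a larger modular category \cite[Sect.~3]{DGNO}, see also \cite{DE}, and \cite{JFR} for related uses of half-braidings.

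For infinite index, Del Vecchio and Giorgetti \cite{DG} constructed the braided product and showed that its centre can be continuous. They left open its universality and the classification of boundary conditions. With Bischoff \cite{BDG}, they attached a compact hypergroup to a single local discrete extension. It is our space $X$ when the two extensions coincide, and our preparatory Prop.~\ref{p:bc} is a counterpart of their Thm.~4.34 for two different extensions. What we add is the determination of $X$ from chiral data.

Several tools are borrowed. That defects define characters of a commutative algebra is the point of view of Fuchs, Schweigert and Stigner \cite{FSS}. Half-braidings on infinite direct sums, and their description by representations of a tube algebra, come from \cite{NY,PSV}, following \cite{I}. Lemma~\ref{l:growth} is a quantitative form of the amenability of unitary braidings, due to Longo and Roberts \cite{LRo}. The main new step is Lemma~\ref{l:key}, which replaces the counting argument.

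Sect.~\ref{s:local} deals with braided products of local extensions of arbitrary index. Sect.~\ref{s:tw} introduces full centres and twisted bimodules. Sect.~\ref{s:class} contains the classification and examples.

\section{Local extensions of arbitrary index}\label{s:local}

Factors are of type III with separable predual. A braided C* tensor category is a full subcategory of $\End_0(N)$ for a factor $N$, closed under products, conjugates, subobjects and finite direct sums, with at most countably many sectors and a unitary braiding $\eps=\eps^+$. Every abstract category of this kind is so realized \cite{Y}. We put $\eps^-_{\rho,\sig}=\eps_{\sig,\rho}^*$.

As in \cite{BKLR}, $\times$ is the monoidal product of intertwiners. Standard solutions of the conjugacy relations are denoted by $r_\rho\in\Hom(\id,\ol\rho\rho)$ and $\ol r_\rho\in\Hom(\id,\rho\ol\rho)$. They define the traces $\Tr$, $\LTr$, $\RTr$, with $\Tr 1_\rho=d_\rho$. Sums over objects run over representatives of the irreducible sectors.

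\subsection{Charged intertwiners}

Let $\D\subset\End_0(\N)$ be a braided C* tensor category and $\N\subset\PP$ an irreducible subfactor. For $\la\in\D$, the charged intertwiners form a Hilbert space
$$H_\la=\{\psi\in\PP:\ \psi n=\la(n)\psi\ \text{ for all } n\in\N\},\qquad (\psi,\psi')=\psi^*\psi'.$$
The conjugate $\ol\psi=\psi^*\ol r_\la\in H_{\ol\la}$ satisfies $\psi^*=r_\la^*\ol\psi$.

\begin{definition}
$\PP$ is a {\bf local extension} if it has a faithful normal conditional expectation $\EE$ onto $\N$, is generated by $\N$ and the spaces $H_\la$, and satisfies
\begin{equation}\label{loc}
\eta\psi=\eps_{\la,\ka}\,\psi\eta\qquad(\psi\in H_\la,\ \eta\in H_\ka).
\end{equation}
\end{definition}

These are the local discrete subfactors of \cite{BDG}. Those of finite index correspond to irreducible commutative Q-systems. Condition \eqref{loc} does not change if $\eps$ is replaced by $\eps^-$. The products $n\psi$ span a dense *-subalgebra $\PP_0\cong\bigoplus_\la\N\otimes H_\la$, on which $\EE$ is the projection onto the summand $\la=\id$.

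If $\la$ is irreducible and $H_\la\neq0$, then (cf.\ \cite{BDG})
\begin{equation}\label{basic}
r_\la^*\eps_{\la,\ol\la}=\ol r_\la^*,\qquad
\EE(\psi\psi'^*)=d_\la^{-1}(\psi',\psi),\qquad \dim H_\la\le d_\la .
\end{equation}
Indeed, $r_\la^*\eps_{\la,\ol\la}=c\,\ol r_\la^*$ with a phase $c$. By \eqref{loc},
$\psi'^*\psi=c\,\ol r_\la^*\psi\psi'^*\ol r_\la=c\,d_\la\EE(\psi\psi'^*)$,
and positivity gives $c=1$. The inequality follows by applying $\EE$ to $\sum_i\psi_i\psi_i^*\le1$ for an orthonormal family.

\subsection{The braided product and its centre}

Let $\PP^A$, $\PP^B$ be local extensions. Their {\bf braided product} \cite[Sect.~4]{DG} is a von Neumann algebra $\M\supset\N$ with a faithful normal expectation $\EE$ onto $\N$. It has a dense *-subalgebra
$$\M_0\cong\bigoplus_{\la,\ka}\N\otimes H^A_\la\otimes H^B_\ka,$$
spanned by the products $n\psi\eta$. This contains $\PP^A_0$ and $\PP^B_0$ as subalgebras, with the relations
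\begin{equation}\label{exch}
\eta\psi=\eps^\pm_{\la,\ka}\,\psi\eta\qquad(\psi\in H^A_\la,\ \eta\in H^B_\ka).
\end{equation}
On $\M_0$, $\EE$ is the projection onto the summand $\la=\ka=\id$.

For $\psi\in H^A_\la$ and $\eta\in H^B_\la$, put $z(\psi,\eta)=\psi^*\eta\in\M_0$. Since $\la$ may be reducible, these elements form a linear space $\Z$. For $\la$ irreducible, let $z_{\la ij}$ be the elements obtained from orthonormal bases of $H^A_\la$ and $H^B_\la$.

\begin{lemma}\label{l:centre}
For either sign in \eqref{exch}, $\M'\cap\M=\N'\cap\M=\Z''$. One has
\begin{equation}\label{prod}
z(\psi,\eta)\,z(\psi',\eta')=z(\psi\psi',\eta\eta'),\qquad z(\psi,\eta)^*=z(\ol\psi,\ol\eta).
\end{equation}
The elements $d_\la^{1/2}z_{\la ij}$ form an orthonormal basis of $\Z$ for the faithful state $\mu=\EE|_{\Z''}$.
\end{lemma}

\begin{proof}
By symmetry we take the sign $+$. The elements of $\Z$ are exactly the products $t^*ab=z(a^*t,b)$ with $a\in H^A_\la$, $b\in H^B_{\la'}$ and $t\in\Hom(\id,\la\la')$. They commute with $\N$. For $\psi\in H^A_\ka$ and $\eta\in H^B_\ka$, \eqref{loc} and \eqref{exch} give
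$$\eta\,ab=\eps_{\la\la',\ka}\,ab\,\eta,\qquad ab\,\psi=\eps_{\ka,\la\la'}\,\psi\,ab .$$
By naturality, $t^*ab$ commutes with $\eta$ and $\psi$. So $\Z$ is central, which also gives the product formula. For $\la$ irreducible, \eqref{basic} gives $\eta^*\psi=r_\la^*\ol\eta\psi=\ol r_\la^*\psi\ol\eta=z(\ol\psi,\ol\eta)$, and the reducible case follows by linearity. Orthonormality follows from \eqref{basic} and $\EE(\psi^*\eta\eta'^*\psi')=\EE(\psi^*\EE(\eta\eta'^*)\psi')$.

Let $y\in\N'\cap\M$. After subtracting its $\EE$-preserving conditional expectation onto the central subalgebra $\Z''$, we may assume $\EE(\Z y)=0$. With $a,b$ as above, $t=\EE(aby)$ lies in $\Hom(\id,\la\la')$, and $t^*t=\EE(t^*ab\,y)=0$. Thus $\EE(\M_0y)=0$, and $y=0$.
\end{proof}

The norm closure of $\Z$ is $C(X)$ for a compact metrizable space $X$. The state $\mu$ is a probability measure of full support, and
$$\M'\cap\M=L^\infty(X,\mu).$$
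By the lemma, $(X,\mu)$ does not depend on the sign in \eqref{exch}.

A linear functional $\nu$ on $\Z$ is described by its {\bf transfer operators} $D_\nu:H^B_\la\to H^A_\la$, defined by $(\psi,D_\nu\eta)=\nu(z(\psi,\eta))$. For instance, $D_\mu$ is $1$ for $\la=\id$ and $0$ for all other irreducible $\la$.

\subsection{Boundary conditions}

\begin{definition}
A {\bf boundary condition} is a functional $x$ on $\Z$ for which there is a unital *-representation of $\M_0$, normal on $\N$, in which every $z\in\Z$ acts as the number $x(z)$.
\end{definition}

For finite index, boundary conditions are the same as minimal central projections of $\M$. In general the representation need not extend normally to $\M$, so one has to show that $X$ misses none of them. We use a growth estimate.

\begin{lemma}\label{l:growth}
Let $\la\in\D$, and let $p_n\in\Hom(\la^n,\la^n)$ be the largest projection fixed by all $\eps_i=\la^{i-1}(\eps_{\la,\la})$, $i<n$. Then $(n+1)\Tr p_{n+1}\le(n+d_\la)\Tr p_n$. In particular, $\Tr p_n$ grows at most polynomially.
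\end{lemma}

\begin{proof}
Write $p=p_n\times1_\la$. Put $v_i=\eps_i\eps_{i+1}\cdots\eps_np$ for $1\le i\le n$, and $v_{n+1}=p$. The braid relations give $(\eps_i\cdots\eps_n)^*\eps_k=\eps_{k-1}(\eps_i\cdots\eps_n)^*$ for $i<k\le n$. Hence $v_i^*v_j=p\eps_n^*p$ for $i<j$. With $v=\sum_iv_i$,
$$(n+1)^2p_{n+1}=v^*p_{n+1}v\le v^*v=(n+1)p+\tbinom{n+1}2\,p(\eps_n+\eps_n^*)p .$$
Take the trace. Since $\RTr_\la\eps_{\la,\la}$ is unitary, $|\Tr(p\eps_np)|\le\Tr p_n$, and the claim follows.
\end{proof}

\begin{proposition}\label{p:bc}
For a unital multiplicative linear functional $x$ on $\Z$, the following are equivalent: {\rm(i)} $x\in X$; {\rm(ii)} $x$ is a boundary condition; {\rm(iii)} all $D_x$ are contractions. In this case,
\begin{equation}\label{atom}
\mu(\{x\})=\Big(\sum_{\la,i,j}d_\la\,|x(z_{\la ij})|^2\Big)^{-1}.
\end{equation}
The minimal central projections of $\M$ correspond to the points for which this sum is finite. They are given, with convergence in $L^2(X,\mu)$, by
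\begin{equation}\label{Ex}
E_x=\mu(\{x\})\sum_{\la,i,j}d_\la\,\ol{x(z_{\la ij})}\;z_{\la ij}.
\end{equation}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Let $\omega$ be a normal state of $\N$, and choose probability densities $h_k\in C(X)$ with $h_k\mu\to\delta_x$. A weak* cluster point $\omega_x$ of the states $\omega\EE(h_k\,\cdot\,)$ restricts to $\omega$ on $\N$ and to $x$ on $\Z$. In the GNS representation of $\M_0$, the central algebra $\Z$ therefore acts by $x$. Let $b=n'\psi\eta$ with $\psi\in H^A_\la$, $\eta\in H^B_\ka$. For positive $n\in\N$,
$$\omega_x(bnb^*)\le\|\psi\eta\|^2\,\omega\big(n'\la\ka(n)n'^*\big).$$
The elements $b^*$ span $\M_0$, so the representation is normal on $\N$.

(ii)$\Rightarrow$(iii). Charged intertwiners are multiples of isometries in every representation. Hence $|x(z(\psi,\eta))|\le\|\psi\|\,\|\eta\|$.

(iii)$\Rightarrow$(i). Let $z=z(\psi,\eta)$. Then $z^n=z(\psi^n,\eta^n)$, and $\eta^n=p_n\eta^n$ by \eqref{loc}. So $z^n$ is a combination of those $z_{\ka ij}$ for which $\ka$ occurs in the range of $p_n$. By (iii) and \eqref{basic}, $\sum_{i,j}|x(z_{\ka ij})|^2\le d_\ka$. The Cauchy--Schwarz inequality, with the sum taken over these $\ka$, gives
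$$|x(z)|^{n}\le\|z^n\|_{L^2(\mu)}\Big(\sum_\ka d_\ka^2\Big)^{1/2}\le\|z\|^n\,\Tr p_n .$$
By Lemma~\ref{l:growth}, $|x(z)|\le\|z\|$. So $x$ extends to a character of $C(X)$.

If $x$ is an atom, \eqref{Ex} is the orthonormal expansion of its indicator function, and \eqref{atom} is Parseval's identity. Conversely, if the sum is finite, then $\delta_x$ has a density in $L^2(X,\mu)$, so $x$ is an atom.
\end{proof}

\section{Full centres and twisted bimodules}\label{s:tw}

\subsection{$\alpha$-induction}

Let $\C\subset\End_0(N)$ be a braided C* tensor category. A simple Q-system $\BA=(\theta_A,w_A,x_A)$ in $\C$ defines a factor $M^A$ and an inclusion $\iota_A:N\to M^A$ with $\theta_A=\ol\iota_A\iota_A$. The trivial Q-system is denoted by $1$. We identify $\BA$-$\BB$-bimodules with homomorphisms $m:M^B\to M^A$ such that $m\prec\iota_A\rho\ol\iota_B$ for some $\rho\in\C$ \cite[Sect.~3]{BKLR}, and call them {\bf ordinary bimodules}.

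The two $\alpha$-inductions \cite{LR95} are tensor functors $\rho\mapsto\alpha^\pm_\rho$ from $\C$ to $\End_0(M^A)$. They act as the inclusion on intertwiners and satisfy $\alpha^\pm_\rho\iota_A=\iota_A\rho$, so they preserve dimensions. We use the same symbols for all Q-systems.

For every ordinary bimodule there are unitaries $\E^\pm_\rho(m)\in\Hom(\alpha^\pm_\rho m,m\alpha^\pm_\rho)$, the {\bf relative braidings} \cite{BEK99,BEK01}. Explicitly, $\E^\pm_\rho(m)=t^*\eps^\pm_{\rho,\tau}\alpha^\pm_\rho(t)$ for any isometry $t\in\Hom(m\iota_B,\iota_A\tau)$. They are natural in $\rho$ and in $m$, and satisfy
\begin{equation}\label{rel}
\begin{gathered}
\E^\pm_{\rho\sig}(m)=(\E^\pm_\rho(m)\times1)(1\times\E^\pm_\sig(m)),\qquad
\E^\pm_\rho(mm')=(1\times\E^\pm_\rho(m'))(\E^\pm_\rho(m)\times1),\\
\E^\pm_\rho(\iota_A)=1,\qquad \E^\pm_\rho(\alpha^+_\sig)=\E^\pm_\rho(\alpha^-_\sig)=\eps^\pm_{\rho,\sig}.
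\end{gathered}
\end{equation}
These facts use only the naturality of the braiding. They extend to countable direct sums of ordinary bimodules.

\subsection{The full centre}

From now on $\N=N\otimes N$ and $\D=\C\boxtimes\C\opp$, with the braiding $\eps^+\otimes\eps^-$. For $\la=\rho\otimes\sig$, put
$$F^A(\la)=\alpha^+_\rho\alpha^-_\sig,\qquad
\E_\la(m)=(\E^+_\rho(m)\times1)(1\times\E^-_\sig(m)),$$
and extend both to direct sums. Then $F^A:\D\to\End_0(M^A)$ is a tensor functor. Its unitary tensor structure $1\times\E^-_\sig(\alpha^+_{\rho'})\times1$ will be suppressed. By \eqref{rel}, $F^A(\eps_{\la,\ka})=\E_\la(F^A(\ka))$. Naturality then gives
\begin{equation}\label{central}
F^A(\eps_{\la,\ka})(1\times g)=g\times1\qquad\text{for } g\in\Hom(\id,F^A(\ka)).
\end{equation}

\begin{definition}
The {\bf full centre} $Z[\BA]$ is the local extension of $\N$ whose charged intertwiners $\psi_f$ are labelled linearly by $f\in H^A_\la:=\Hom(\id,F^A(\la))$, with
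$$t\psi_f=\psi_{F^A(t)f}\quad(t\in\Hom(\la,\ka)),\qquad \psi_f\psi_g=\psi_{f\times g},\qquad \psi_f^*\psi_{f'}=f^*f'.$$
\end{definition}

For rational $\C$ this is Rehren's $\alpha$-induction construction \cite{R}, which in the modular case is the full centre of \cite{BKLR}, by \cite[Prop.~4.18]{BKL}. Exchanging $\alpha^+$ and $\alpha^-$ amounts to using the opposite braiding of $\C$, so both sign conventions are covered. For $\BA=1$ it is the Longo--Rehren extension \cite{LR95,Ma}.

The construction does not need rationality. Equip $\PP_0=\bigoplus_\la\N\otimes H^A_\la$ with the product $n\psi_f\cdot n'\psi_g=n\la(n')\psi_{f\times g}$, and with $\psi_f^*=r_\la^*\psi_{\ol f}$, where $\ol f=(f^*\times1)F^A(\ol r_\la)$. By the conjugacy relations this is a *-algebra satisfying the above relations, and \eqref{central} gives \eqref{loc}. The projection $\EE$ onto $\N$ is positive, because $\EE(\psi_f\psi_g^*)=d_\la^{-1}g^*f$ for irreducible $\la$, and inequivalent charges are orthogonal. Let $Z[\BA]$ be the weak closure of $\PP_0$ in the GNS representation of $\omega\EE$, for a faithful normal state $\omega$ of $\N$. Then $\EE$ extends to a normal expectation.

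This extension is faithful. For $\psi$ of charge $\la$ and $y\in\PP_0$, one has $\psi y=\gamma(y)\psi$, where $\gamma$ is the *-endomorphism $n\eta\mapsto\la(n)\eps_{\la,\ka}^*\eta$ of $\PP_0$. Hence
$\EE(\psi y^*y\psi^*)\le\|\psi\|^2\la(\EE(y^*y))$.
By Kaplansky's theorem this holds for all $y\in Z[\BA]$. So $\EE(y^*y)=0$ implies that $y$ vanishes on a dense subspace. Finally, expansion in the $\psi_f$ shows that there are no further charged intertwiners. In particular, $\N\subset Z[\BA]$ is irreducible.

We write $z(f,g)$ for $z(\psi_f,\psi_g)$, and $(X^{AB},\mu^{AB})$ for the space $(X,\mu)$ of the pair $Z[\BA]$, $Z[\BB]$.

\subsection{Twisted bimodules}

\begin{definition}
A {\bf twisted $\BA$-$\BB$-bimodule} $Y=(\ph,u)$ is a finite or countable direct sum $\ph$ of ordinary bimodules, together with unitaries $u_\rho\in\Hom(\alpha^+_\rho\ph,\ph\alpha^+_\rho)$ which are natural in $\rho\in\C$ and satisfy
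$$u_{\rho\sig}=(u_\rho\times1)(1\times u_\sig).$$
A morphism $Y\to Y'$ is an element $t\in\Hom(\ph,\ph')$ with $(t\times1)u_\rho=u'_\rho(1\times t)$. We call $Y$ irreducible if its self-morphisms are scalars, and write $Y'\prec Y$ if there is an isometric morphism $Y'\to Y$. The product of composable twisted bimodules is $YY'=(\ph\ph',(1\times u')(u\times1))$.
\end{definition}

An ordinary bimodule $m$ is regarded as the twisted bimodule $(m,\E^+(m))$. A second family is given by the twisted $\BB$-$\BB$-bimodules
$$\wt\ka=(\alpha^+_\ka,\ u_\rho=\eps^-_{\rho,\ka}),\qquad\ka\in\C.$$
The map $\ka\mapsto\wt\ka$ is a tensor functor, so $\C$ acts by $Y\mapsto Y\wt\ka$. For $\BA=\BB=1$, twisted bimodules are the separable objects of the Drinfeld centre of \cite{NY}.

For $Y=(\ph,u)$ and $\la=\rho\otimes\sig$, put
$$U_\la=(u_\rho\times1)(1\times\E^-_\sig(\ph))\in\Hom\big(F^A(\la)\ph,\ph F^B(\la)\big).$$
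This unitary is natural in $\la$. It satisfies $U_{\la\ka}=(U_\la\times1)(1\times U_\ka)$: the compatibility with the suppressed tensor structure is the naturality of $\E^-_\sig$ with respect to the intertwiner $u_{\rho'}$. For a product, $U^{YY'}_\la=(1\times U'_\la)(U_\la\times1)$. By naturality and Lemma~\ref{l:centre}, the formula
\begin{equation}\label{pi}
\pi_Y(z(f,g))=(f^*\times1_\ph)\,U_\la^*\,(1_\ph\times g)\qquad(f\in H^A_\la,\ g\in H^B_\la)
\end{equation}
defines a linear map $\pi_Y:\Z\to\Hom(\ph,\ph)$. Morphisms $Y\to Y'$ intertwine $\pi_Y$ and $\pi_{Y'}$.

\begin{lemma}\label{l:pi}
$\pi_Y$ is a unital homomorphism from $\Z$ to the self-morphisms of $Y$, and $\pi_{Y\wt\ka}=\pi_Y\times1$. If $Y$ is irreducible, then $\pi_Y(z)=\chi_Y(z)1_\ph$ for a point $\chi_Y\in X^{AB}$.
\end{lemma}

\begin{proof}
Multiplicativity of $U$ gives $\pi_Y(z(f\times f',g\times g'))=\pi_Y(z(f',g'))\pi_Y(z(f,g))$, and $\Z$ is commutative. Let $y=\pi_Y(z(f,g))$ and $\la'\in\D$. Then
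\begin{align*}
(1\times y)U_{\la'}^*&=(1\times f^*\times1_\ph)\,U_{\la'\la}^*\,(1_\ph\times1\times g),\\
U_{\la'}^*(y\times1)&=(f^*\times1\times1_\ph)\,U_{\la\la'}^*\,(1_\ph\times g\times1).
\end{align*}
These agree, by \eqref{central} and the naturality of $U$ with respect to $\eps_{\la',\la}$. So $y$ is a morphism.

By \eqref{rel}, $U^{\wt\ka}_\la=\E^+_\ka(F^B(\la))^*$. Hence $(U^{\wt\ka}_\la)^*(1\times g)=g\times1$, which gives $\pi_{Y\wt\ka}=\pi_Y\times1$. If $Y$ is irreducible, then $\pi_Y$ is scalar, and \eqref{pi} implies condition (iii) of Prop.~\ref{p:bc}.
\end{proof}

Let $m$ be an ordinary bimodule and $\zeta\in\Hom(m,\ph)$. The {\bf coefficients} of $\zeta$ are
$$c_\rho(\zeta)=(\zeta^*\times1)u_\rho(1\times\zeta)\in\Hom(\alpha^+_\rho m,m\alpha^+_\rho).$$
If $\zeta$ is an isometry, the functional $z\mapsto d_m^{-1}\Tr(\zeta^*\pi_Y(z)\zeta)$ has the transfer operators
$$D_{Y,\zeta}\,g=d_m^{-1}\RTr_m\big[(1\times\zeta^*)U_\la^*(\zeta\times g)\big].$$
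For irreducible $Y$ these equal $D_{\chi_Y}$. Taking the right traces one after the other, one finds
\begin{equation}\label{mult}
D_{YY',\,\zeta\times\zeta'}=D_{Y,\zeta}\,D_{Y',\zeta'}.
\end{equation}

\section{Classification of boundary conditions}\label{s:class}

\subsection{Two full centres}

\begin{theorem}\label{t:main}
Let $\BA$ and $\BB$ be simple Q-systems in an arbitrary braided C* tensor category $\C$, and let $\M$ be either braided product of $Z[\BA]$ and $Z[\BB]$. Then $\M'\cap\M=\N'\cap\M=L^\infty(X,\mu)$, where $X$ is the space of all boundary conditions. It is classified as follows.

{\rm(i)} Every point of $X$ equals $\chi_Y$ for an irreducible twisted $\BA$-$\BB$-bimodule $Y$.

{\rm(ii)} $\chi_Y=\chi_{Y'}$ if and only if $Y'\prec Y\wt\ka$ for some $\ka\in\C$.

{\rm(iii)} The minimal central projections are given by \eqref{atom}, \eqref{Ex} and \eqref{pi}. If $\C$ is rational, there are finitely many inequivalent irreducible $Y=(\ph,u)$, each has finite dimension $d_Y:=d_\ph$, and
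$$\mu(\{x\})=\frac1{\dim(\C)^2}\sum_{Y:\ \chi_Y=x}d_Y^2 .$$
\end{theorem}

Part (ii) rests on two lemmas. The first is the uniqueness of the GNS construction in this setting.

\begin{lemma}\label{l:gns}
Let $Y$, $Y'$ be twisted bimodules, and let $\zeta\in\Hom(m,\ph)$ and $\zeta'\in\Hom(m,\ph')$ have the same coefficients. Then there is a morphism $W:Y\to Y'$ with $W\zeta=\zeta'$.
\end{lemma}

\begin{proof}
We write $\rho$ for $\alpha^+_\rho$. For $k$ ordinary and $\xi\in\Hom(k,\ph)$, define $\xi_\rho\in\Hom(\rho k\ol\rho,\ph)$ by
$$\xi_\rho=(1\times\ol r_\rho^*)(u_\rho\times1)(1\times\xi\times1)
=(\ol r_\rho^*\times1)(1\times u_{\ol\rho}^*)(1\times\xi\times1).$$
The two forms agree by the naturality of $u$ with respect to $\ol r_\rho^*$. They imply
\begin{equation}\label{move}
u_\rho(1\times\xi)=(\xi_\rho\times1)(1\times r_\rho),\qquad
u_{\ol\rho}^*(\xi\times1)=(1\times\xi_\rho)(r_\rho\times1),\qquad
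(\xi_\rho)_\sig=\xi_{\sig\rho}.
\end{equation}
Consequently,
$$\zeta^*\zeta_\rho=(1\times\ol r_\rho^*)(c_\rho(\zeta)\times1),\qquad
\zeta_\sig^*\zeta_\rho=\Big(1_\sig\times\big[(\zeta^*\zeta_{\ol\sig\rho}\times1)(1\times r_{\ol\sig})\big]\Big)(\ol r_\sig\times1).$$
Thus $\zeta_\sig^*\zeta_\rho=\zeta_\sig'^*\zeta'_\rho$ for all $\rho,\sig$. There is therefore a partial isometry $W\in M^A$ with $W\zeta_\rho=\zeta'_\rho$, whose initial projection $P$ is the join of the range projections of the $\zeta_\rho$. Since the $\zeta_\rho$ and $\zeta'_\rho$ are intertwiners, $W\in\Hom(\ph,\ph')$.

By the first two formulas in \eqref{move}, applied to $\xi=\zeta_\rho$, each $u_\sig$ maps the range of $1\times P$ onto the range of $P\times1$. By the first formula, $(W\times1)u_\sig=u'_\sig(1\times W)$ on the range of $1\times P$. On its complement both sides vanish.
\end{proof}

\begin{lemma}\label{l:key}
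For every irreducible $Y=(\ph,u)$ there are $\ka\in\C$ and a non-zero element of $\Hom(\iota_A\ol\iota_B,\ph\alpha^+_\ka)$ whose coefficients in $Y\wt\ka$ depend only on $\chi_Y$.
\end{lemma}

\begin{proof}
Choose an ordinary bimodule $m$ and an isometry $s\in\Hom(m,\ph)$. Put
$$\beta=\ol\iota_A\ph\iota_B,\qquad\tau=\ol\iota_Am\iota_B\in\C,\qquad\ka=\ol\tau,\qquad
\xi=(1_{\ol\iota_A}\times s\times1_{\iota_B\ka})\,\ol r_\tau\in\Hom(\id,\beta\ka).$$
Since $\beta\ka=\ol\iota_A(\ph\alpha^+_\ka)\iota_B$, Frobenius reciprocity gives a unique non-zero $\zeta\in\Hom(\iota_A\ol\iota_B,\ph\alpha^+_\ka)$ with $\xi=(1\times\zeta\times1)(w_A\times w_B)$. We show that $d_m^{-1/2}\zeta$ has the required property.

Let $\rho,\sig\in\C$, $a\in\Hom(\sig\ol\iota_A,\ol\iota_A\alpha^+_\rho)$ and $b\in\Hom(\iota_B\rho,\iota_B\sig)$. Define
$$T_Y=(1\times b)(1_{\ol\iota_A}\times u_\rho\times1_{\iota_B})(a\times1)\in\Hom(\sig\beta,\beta\sig),$$
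and define $T_{Y\wt\ka}$ in the same way. We evaluate the number
$$\Lambda(a,b)=\Tr_\sig\big[(\xi^*\times1_\sig)\,T_{Y\wt\ka}\,(1_\sig\times\xi)\big]$$
in two ways.

\smallskip
\emph{The numbers $\Lambda(a,b)$ determine $c_\rho(\zeta)$.} Expressing $\xi$ through $\zeta$ gives $\Lambda(a,b)=\Tr(\hat b\hat c\hat a)$, where
\begin{gather*}
\hat a=(a\times1)(1\times w_A)\in\Hom(\sig,\theta_A\rho),\qquad
\hat b=(w_B^*\times1)(1\times b)\in\Hom(\theta_B\rho,\sig),\\
\hat c=(w_A^*\times1)(1\times c_\rho(\zeta)\times1)(1\times w_B)\in\Hom(\theta_A\rho,\theta_B\rho).
\end{gather*}
These three maps are Frobenius bijections. So we may take $\sig=\theta_A\rho$, $\hat a=1$ and $\hat b$ arbitrary. Since the trace is non-degenerate, the claim follows.

\smallskip
\emph{The numbers $d_m^{-1}\Lambda(a,b)$ are determined by $\chi_Y$.} Naturality of $\E^+_\ka$ gives $\alpha^+_\ka(b)=\eps_{\ka,\sig}^*\,b\,\eps_{\ka,\rho}$. The factor $\eps_{\ka,\rho}$ cancels the half-braiding $\eps^-_{\rho,\ka}$ of $\wt\ka$, so that
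$$T_{Y\wt\ka}=(1_\beta\times\eps_{\ka,\sig}^*)(T_Y\times1_\ka).$$
Compressing $T_Y$ by $s$ gives $t=(1\times b)(1\times c_\rho(s)\times1)(a\times1)\in\Hom(\sig\tau,\tau\sig)$. By naturality, $(\ol r_\tau^*\times1_\sig)(1_\tau\times\eps_{\ol\tau,\sig}^*)=(1_\sig\times\ol r_\tau^*)(\eps_{\tau,\sig}\times1_{\ol\tau})$. Hence
$$\Lambda(a,b)=\Tr_{\sig\tau}(\eps_{\tau,\sig}\,t).$$
By \eqref{rel}, $\eps_{\tau,\sig}=\E^-_\sig(\tau)^*=(\E^-_\sig(\ol\iota_A)^*\times1)(1\times\E^-_\sig(m)^*\times1)$. We move the first factor around the trace, and then take the partial traces over $\ol\iota_A$ and $\iota_B$. Regarding $b$ as an element of $\Hom(\alpha^+_\rho\iota_B,\alpha^-_\sig\iota_B)$, put
$$a'=\LTr_{\ol\iota_A}\big(a\,\E^-_\sig(\ol\iota_A)^*\big)\in\Hom(\alpha^-_\sig,\alpha^+_\rho),\qquad
b'=\RTr_{\iota_B}(b)\in\Hom(\alpha^+_\rho,\alpha^-_\sig).$$
The result is
\begin{equation}\label{Lambda}
\Lambda(a,b)=\Tr\big[(1\times b')\,c_\rho(s)\,(a'\times1)\,\E^-_\sig(m)^*\big].
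\end{equation}

Now let $\la=\rho\otimes\ol\sig$, $f=(a'\times1)\ol r_\sig\in H^A_\la$ and $g=(b'^*\times1)\ol r_\sig\in H^B_\la$. These do not depend on $Y$. Naturality gives
$(1\times\E^-_{\ol\sig}(m))(\ol r_\sig\times1)=(\E^-_\sig(m)^*\times1)(1\times\ol r_\sig)$. Therefore
$$s^*(1\times g^*)U_\la(f\times1)s=\RTr_{\alpha^-_\sig}\big[(1\times b')\,c_\rho(s)\,(a'\times1)\,\E^-_\sig(m)^*\big].$$
By \eqref{pi}, the left side is $\ol{\chi_Y(z(f,g))}\,1_m$. Taking the trace and comparing with \eqref{Lambda}, we obtain $\Lambda(a,b)=d_m\,\ol{\chi_Y(z(f,g))}$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t:main}]
The statements about the centre and about boundary conditions are Lemma~\ref{l:centre} and Prop.~\ref{p:bc}.

\smallskip
(ii) If $Y'\prec Y\wt\ka$, then $\chi_{Y'}=\chi_Y$ by Lemma~\ref{l:pi}. Conversely, let $\chi_Y=\chi_{Y'}$. By Lemmas~\ref{l:key} and \ref{l:gns}, there is a non-zero morphism $Y'\wt\ka_1\to Y\wt\ka_2$ for some $\ka_1,\ka_2\in\C$. Frobenius reciprocity gives a non-zero morphism $Y'\to Y\wt\ka$ with $\ka=\ka_2\ol\ka_1$. It is a multiple of an isometry because $Y'$ is irreducible.

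\smallskip
(i) We first describe twisted bimodules as representations of a C*-algebra. Let $m$ and $k$ run over the irreducible ordinary bimodules. A direct sum $\ph$ is determined by the Hilbert spaces $V_m=\Hom(m,\ph)$. For $\rho$ irreducible, $u_\rho$ amounts to a family of unitaries
$$\bigoplus_m\Hom(k,\alpha^+_\rho m)\otimes V_m\longrightarrow\bigoplus_m\Hom(k,m\alpha^+_\rho)\otimes V_m .$$
By Frobenius reciprocity both sums are finite. So these are finite matrices whose entries are operators $V_m\to V_{m'}$. Unitarity and multiplicativity of $u$ are *-polynomial relations among the entries.

Let $\T$ be the universal C*-algebra generated by mutually orthogonal projections $1_m$ and by such entries, subject to these relations. It exists because all generators have norm at most $1$, and it is separable. Its non-degenerate separable representations are the twisted bimodules, with the same morphisms.

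By \eqref{pi}, the action of $\pi_Y(z)$ on $V_m$ is given by an element $\pi_m(z)\in1_m\T1_m$ which does not depend on $Y$. In each irreducible representation $Y$, this element acts as $\chi_Y(z)1_m$ with $\chi_Y\in X$. Hence $\pi_m$ extends to a *-homomorphism $C(X)\to1_m\T1_m$. In particular, every $\pi_Y$ extends to a *-representation of $C(X)$.

Next we show that $\bigoplus_{m\prec\iota_A\ol\iota_B}\pi_m$ is injective. By \cite[Sect.~3]{NY}, $L=\bigoplus_\sig\sig\ol\sig$ carries a unitary half-braiding, the regular one, whose component from $\rho\sig\ol\sig$ to $\tau\ol\tau\rho$ vanishes unless $\tau\prec\rho\sig$. Thus $L$ is a twisted $1$-$1$-bimodule. Let $\xi\in\Hom(\id,L)$ be the inclusion of the summand $\sig=\id$. Then $c_\rho(\xi)=0$ for all irreducible $\rho\not\cong\id$. Since $H^1_{\id\otimes\sig}=0$ for irreducible $\sig\not\cong\id$, this gives $D_{L,\xi}=D_{\mu^{11}}$. By \eqref{mult},
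$$D_{\iota_AL\ol\iota_B,\;1\times\xi\times1}=D_{\iota_A,1}\,D_{\mu^{11}}\,D_{\ol\iota_B,1}=D_\mu .$$
So the faithful state $\mu$ factors through $\bigoplus_{m\prec\iota_A\ol\iota_B}\pi_m$, which is therefore injective.

Now $C(X)$ is a C*-subalgebra of $\T$, and any $x\in X$ extends to a pure state of $\T$. Its GNS representation is an irreducible twisted bimodule $Y$ with $\chi_Y=x$.

\smallskip
\emph{Convolution.} Let $x\in X^{AB}$ and $y\in X^{BC}$. By (i) and \eqref{mult}, $D_xD_y=D_{YY',\zeta\times\zeta'}$ for suitable $Y,Y',\zeta,\zeta'$. This is the transfer operator of a state of $C(X^{AC})$. By convex combinations and weak limits, the formula
\begin{equation}\label{conv}
D_{\nu*\nu'}=D_\nu D_{\nu'}
\end{equation}
defines a probability measure $\nu*\nu'$ for any two probability measures. Clearly $\mu^{AB}*\nu'=\mu^{AC}=\nu*\mu^{BC}$.

\smallskip
(iii) The first statement follows from (i) and Prop.~\ref{p:bc}. Let $\C$ be rational. If $Y$ is irreducible and $\zeta\ne0$, the projection $P$ in the proof of Lemma~\ref{l:gns} equals $1$. It is the join of finitely many projections of finite dimension, so $d_Y<\infty$. Twisted bimodules of finite dimension have conjugates. For $\BA=\BB=1$ they form the Drinfeld centre of $\C$, which is rational with global dimension $\dim(\C)^2$ \cite{Mu}. By Frobenius reciprocity with $\iota_A$ and $\iota_B$, finiteness and the equality $\sum_Yd_Y^2=\dim(\C)^2$ carry over to all $\BA,\BB$.

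Put $\nu=\dim(\C)^{-2}\sum_Yd_Y^2\,\delta_{\chi_Y}$. For an irreducible twisted $\BA$-$\BA$-bimodule $Y'$, Frobenius reciprocity gives $[Y']\sum_Yd_Y[Y]=d_{Y'}\sum_Yd_Y[Y]$. By \eqref{mult}, this means $\delta_{\chi_{Y'}}*\nu=\nu$. By (i) we can integrate this over $X^{AA}$, and obtain $\nu=\mu^{AA}*\nu=\mu$.
\end{proof}

\subsection{Intermediate extensions}

We turn to local extensions which are contained in full centres. The next proposition adapts the universal property of the full centre \cite{Da}, and shows that this covers all pairs of irreducible commutative Q-systems in $\D$.

\begin{proposition}\label{p:embed}
Every local extension $\PP\supset\N$ of finite index is contained in $Z[\BA]$ for some simple Q-system $\BA$ in $\C$.
\end{proposition}

\begin{proof}
The functor $F^1:\D\to\C$ maps the Q-system of $\PP$ to a Q-system in $\C$. Let $M^A$ be a factor summand of the resulting extension of $N$. Let $V$ be the canonical generator of $\PP$, and let $v\in M^A$ be the component of the canonical generator of that extension.

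A charged intertwiner $\psi\in\PP$ of charge $\la$ has the form $t^*V$ with an intertwiner $t$ of $\D$. Put $f_\psi=F^1(t^*)v\in\Hom(\iota_A,\iota_AF^1(\la))$. Products and adjoints of charged intertwiners are computed from the Q-system. Hence $\psi\mapsto f_\psi$ is natural, and preserves products, conjugates and inner products. It remains to show $f_\psi\in H^A_\la$.

For $\eta$ of charge $\ka$, naturality of $\E_\la$ gives $F^A(\la)(f_\eta)=F^1(\eps_{\la,\ka})^*f_\eta$. So \eqref{loc} becomes $f_\psi f_\eta=F^A(\la)(f_\eta)f_\psi$. Since $N$ and the $f_\eta$ generate $M^A$, we conclude $f_\psi\in\Hom(\id,F^A(\la))$.
\end{proof}

Let $\PP^A\subset Z[\BA]$ and $\PP^B\subset Z[\BB]$ be local extensions of $\N$, of finite or infinite index. Let $Q^A$ and $Q^B$ be the projections of $H^A_\la$ and $H^B_\la$ onto their charged intertwiners, and let $(X',\mu')$ be their space of boundary conditions. By Lemma~\ref{l:centre}, $C(X')\subset C(X^{AB})$. So restriction is a continuous surjection $\res:X^{AB}\to X'$, which takes $\mu^{AB}$ to $\mu'$. Define
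$$K^A=\{k\in X^{AA}:\ D_kQ^A=Q^A\},$$
and $K^B$ likewise. The {\bf double coset} $K^AxK^B$ is the closure of the union of the sets $\supp(\delta_k*\delta_x*\delta_l)$, for $k\in K^A$ and $l\in K^B$.

\begin{theorem}\label{t:cosets}
The fibre of $\res$ through $x$ is $K^AxK^B$. Thus the boundary conditions between $\PP^A$ and $\PP^B$ are the double cosets
$$X'=K^A\backslash X^{AB}/K^B .$$
Moreover, $Q^AD_xQ^B$ is the transfer operator of a probability measure whose support is exactly this fibre.
\end{theorem}

\begin{proof}
The conditional expectation onto $L^\infty(X',\mu')$ is the orthogonal projection $z(f,g)\mapsto z(Q^Af,Q^Bg)$. It therefore maps $C(X^{AB})$ to $C(X')$. Composing it with evaluation at $\res(x)$ gives a probability measure $\mu_x$. This measure is concentrated on the fibre through $x$, depends only on that fibre, and has the transfer operator $Q^AD_xQ^B$.

Apply this to the pair $\PP^A,\PP^A$ and the point $e=\chi_\id\in X^{AA}$, for which $D_e=1$. Since $D_k$ is a contraction, $Q^AD_kQ^A=Q^A$ is equivalent to $D_kQ^A=Q^A=Q^AD_k$. So we obtain a probability measure $\omega^A$ on $K^A$ with transfer operator $Q^A$.

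We claim that $e\in\supp\omega^A$. Take finitely many vectors $f_i\in H^A_{\la_i}$, and put
$$h=1+\sum_i\big(z(f_i,f_i)+z(\ol f_i,\ol f_i)\big)\in C(X^{AA}).$$
Then $h$ is real, and $h=z(f,f)$ for a direct sum vector $f$. Since $D_{\mu^{AA}}\le Q^A$, \eqref{prod} gives $\omega^A(h^{2n})\ge\mu^{AA}(h^{2n})$ for all $n$. As $\mu^{AA}$ has full support, there is $k\in\supp\omega^A$ with $|h(k)|=\|h\|\ge h(e)$. But $h(k)=1+2\sum_i{\rm Re}\,(f_i,D_kf_i)$, so $D_kf_i=f_i$ for all $i$. The claim follows by compactness.

By \eqref{conv}, $\mu_x=\iint\delta_k*\delta_x*\delta_l\;d\omega^A(k)\,d\omega^B(l)$. The integrand is weakly continuous, and equals $\delta_x$ at the point $(e,e)$ of the support. Hence
$$x\in\supp\mu_x\subset K^AxK^B.$$
The same holds for every other point of the fibre, with the same measure $\mu_x$. So the fibre equals $\supp\mu_x$ and lies in $K^AxK^B$. Conversely, for $k\in K^A$ and $l\in K^B$ we have $Q^AD_kD_xD_lQ^B=Q^AD_xQ^B$. So $\delta_k*\delta_x*\delta_l$ is concentrated on the fibre.
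\end{proof}

\subsection{Ordinary bimodules}

For irreducible $\rho,\tau\in\C$, put $S(\rho,\tau)=\Tr(\eps_{\tau,\rho}\eps_{\rho,\tau})/(d_\rho d_\tau)$. Then $|S(\rho,\tau)|\le1$, and $S(\rho,\tau)=1$ if and only if the monodromy is trivial. The sector $\rho$ is {\bf transparent} if this holds for all $\tau$. The transparent sectors generate a symmetric category $\C'$. As a C* tensor category, $\C'$ is the representation category of a compact group $G$ \cite{DR}. The braiding is non-degenerate if and only if $G$ is trivial.

For an ordinary bimodule $k$, define the probability measure
$$\nu_k=\sum_m\dim\Hom(m,k)\,\frac{d_m}{d_k}\,\delta_{\chi_m}.$$
Its transfer operator is $D_{k,1}$, so $\nu_k*\nu_{k'}=\nu_{kk'}$. Fix strictly positive weights $q_\tau$ on the sectors of $\C$ with $\sum_\tau q_\tau=1$, and put
$$\mu_n=\sum_{\tau_1,\dots,\tau_n}q_{\tau_1}\cdots q_{\tau_n}\;\nu_{\iota_A\tau_1\cdots\tau_n\ol\iota_B}.$$

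\begin{theorem}\label{t:ord}
Let $m,m'$ run over the irreducible ordinary $\BA$-$\BB$-bimodules.

{\rm(i)} $\chi_m=\chi_{m'}$ if and only if $m'\prec m\alpha^+_\ka$ for a transparent $\ka$.

{\rm(ii)} There is a continuous surjection from $X^{AB}$ onto the space of conjugacy classes of $G$, which takes $\mu^{AB}$ to the Haar measure. Its fibre over the identity is the closure of the set of all $\chi_m$.

{\rm(iii)} If the braiding is non-degenerate, then $m\mapsto\chi_m$ is injective with dense range, and $\mu_n\to\mu^{AB}$ weakly.

{\rm(iv)} If $\C$ has infinitely many sectors, then the set of all $\chi_m$ has measure zero.

{\rm(v)} The $\chi_m$ exhaust $X^{AB}$ if and only if $\C$ is modular. In this case $m\mapsto\chi_m$ is a bijection, and $\mu^{AB}(\{\chi_m\})=d_m^2/\dim(\C)$.
\end{theorem}

\begin{proof}
(i) If $\ka$ is transparent, then $\wt\ka$ is the ordinary bimodule $\alpha^+_\ka$, and Lemma~\ref{l:pi} applies. Conversely, let $\chi_m=\chi_{m'}$. By Thm.~\ref{t:main}, there is an isometric morphism $t:m'\to m\wt\ka$ with $\ka$ irreducible. By naturality, $t$ also intertwines the relative braidings $\E^+_\rho$. Comparing the two half-braidings of $m\alpha^+_\ka$ gives
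$$(1_m\times\eps_{\rho,\ka}\eps_{\ka,\rho})(t\times1)=t\times1 .$$
The right trace over $\alpha^+_\rho$ yields $S(\rho,\ka)=1$ for all $\rho$.

(ii) For $\tau\in\C'$ one has $\alpha^+_\tau=\alpha^-_\tau$ and $\E^+_\tau=\E^-_\tau$. So for $\la\in\C'\boxtimes\C'$, the space $H^1_\la$ is contained in every $H^A_\la$. By naturality, $D_{k,1}$ is the identity on it for every ordinary $k$. These subspaces define local extensions $\PP^A\subset Z[\BA]$ and $\PP^B\subset Z[\BB]$.

Their algebra $\Z$ is spanned by the elements $C_\tau=z(\ol r_\tau,\ol r_\tau)$, $\tau\in\C'$. These are additive in $\tau$ and satisfy
$$C_\tau C_{\tau'}=C_{\tau\tau'},\qquad C_\tau^*=C_{\ol\tau},\qquad\mu'(C_\tau)=\dim\Hom(\id,\tau).$$
Hence $(X',\mu')$ is the space of conjugacy classes of $G$ with the Haar measure, and $\res$ is the required map. Since $\chi_m(C_\tau)=d_\tau$, every $\chi_m$ lies over the identity.

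It remains to prove density in this fibre. For irreducible $\la$, the space $H^1_\la$ is one-dimensional if $\la=\rho\otimes\ol\rho$, and zero otherwise. On $H^1_{\rho\otimes\ol\rho}$, the operator $D_{\tau,1}$ is the scalar $\ol{S(\rho,\tau)}$. As $S(\rho,\id)=1$, the number $\sum_\tau q_\tau\ol{S(\rho,\tau)}$ has modulus less than $1$ unless $\rho$ is transparent, in which case it equals $1$. Therefore $D_{\mu_n}$ tends to $0$ for irreducible $\la\notin\C'\boxtimes\C'$, and equals $D_{\iota_A,1}D_{\ol\iota_B,1}$ for $\la\in\C'\boxtimes\C'$.

In the latter case, $D_{\ol\iota_B,1}:H^B_\la\to H^1_\la$ is a contraction which fixes $H^1_\la$. So it is the orthogonal projection. Altogether, $D_{\mu_n}\to Q^AD_{\chi_m}Q^B$. By Thm.~\ref{t:cosets}, the $\mu_n$ converge to a measure whose support is the whole fibre. Each $\mu_n$ is concentrated on the points $\chi_m$, so these are dense in the fibre.

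(iii) This is the case $G=\{1\}$ of the above.

(iv) The set is countable, so it suffices to exclude atoms. Suppose $\delta_{\chi_m}\le c\,\mu^{AB}$. Then $\nu_{\ol\iota_Am\ol m\iota_A}=\nu_{\ol\iota_A}*\delta_{\chi_m}*\nu_{\ol m\iota_A}\le c\,\mu^{11}$. Since $\id\prec\ol\iota_Am\ol m\iota_A$, the point $e\in X^{11}$ is an atom. Then \eqref{atom} gives $\sum_\rho d_\rho^2<\infty$.

(v) If the $\chi_m$ exhaust $X^{AB}$, then $\C$ is non-degenerate by (ii) and rational by (iv), hence modular. If $\C$ is modular, then $X^{AB}$ is finite, and (iii) gives the bijection. The weights follow as in the proof of Thm.~\ref{t:main}(iii), using ordinary bimodules and $\sum_md_m^2=\dim(\C)$.
\end{proof}

Part (v) is the classification of \cite[Thm.~4.44]{BKLR}, expressed through $\alpha$-induction. In that case, Thm.~\ref{t:cosets} says that $m$ and $m'$ give the same boundary condition between $\PP^A$ and $\PP^B$ if and only if $m'\prec kml$ for some $k\in K^A$ and $l\in K^B$.

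\begin{example}[Symmetric braiding]
Let $\C$ be the representation category of a compact metrizable group $G$, and $\BA=\BB=1$. An irreducible twisted bimodule is a conjugacy class together with an irreducible representation of the centralizer. The action of $\C$ changes only the representation, so $X$ is the space of conjugacy classes. All ordinary bimodules give the same point. For $G=O(2)$, the class of reflections gives a minimal central projection of weight $\frac12$, and the rest of the centre is continuous.
\end{example}

\begin{example}[Infinitely many sectors]\label{x:Z}
Let $\C$ be generated by an automorphism $\rho$ whose non-zero powers are outer. Let $\eps_{\rho,\rho}=q$, where $q$ is not a root of unity, and let $\BA=\BB=1$. The irreducible twisted bimodules are the pairs $(\rho^k,u_\rho=s)$ with $|s|=1$, and $\wt\rho=(\rho,q^{-1})$. The classes are labelled by $sq^k$, so $X$ is a circle. The ordinary bimodules give the dense subgroup $\{q^{2k}\}$.
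\end{example}

\begin{example}[The chiral index must be finite]\label{x:sharp}
Keep the category of Example~\ref{x:Z}, but take the infinite-index extension $M^A=M^B=N\rtimes_\rho\mathbb Z$. Let $v$ be the implementing unitary, and let $\gamma_t$ be the dual action, $\gamma_t(v)=tv$. Since $\gamma_t\iota=\iota$, the $\gamma_t$ play the role of bimodules, with $\E^\pm(\gamma_t)=1$. One has $\alpha^\pm_\rho=\Ad_v\circ\gamma_{q^{\mp1}}$, so the full centre is generated by $v^2\in H_{\rho\otimes\rho}$.

Each pair $Y=(\gamma_t,u_\rho=s)$ is irreducible, and \eqref{pi} gives $\chi_Y(z(v^2,v^2))=\ol st^2$. Multiplication by $\wt\rho$ moves $(t,s)$ to $(tq^{-1},sq^{-2})$, up to equivalence. The classes are therefore countable, whereas $\chi_Y$ is constant along circles. So Thm.~\ref{t:main}(ii) fails if the Q-systems are replaced by chiral extensions of infinite index.
\end{example}

\section{Conclusions}

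The chiral classification of boundary conditions between full centres needs neither rationality nor a non-degenerate braiding, once bimodules are allowed to carry a half-braiding. The two halves of modularity have separate effects. Non-degeneracy makes the ordinary bimodules dense, and rationality makes the space of boundary conditions finite. Through double cosets, the classification extends to all pairs of local extensions of finite index.

In quantum field theory, $\C$ is a category of DHR sectors of a chiral net, and the numbers $\chi_Y(z(f,g))$ express the relations between the charged fields on the two sides of the boundary. For full centres and their intermediate extensions, our results answer the classification question of \cite{DG} at the level of local algebras.

We have not obtained a chiral description for local extensions of infinite index that lie in no full centre of a Q-system. Prop.~\ref{p:bc} still applies to them, but Example~\ref{x:sharp} shows that a description by chiral extensions of infinite index would need a coarser equivalence relation. Extensions which are not generated by charged intertwiners lie outside the present framework.

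\begin{thebibliography}{99}\itemsep-.5mm

\bibitem{B} M. Bischoff, {\it Generalized orbifold construction for conformal nets}, Rev.\ Math.\ Phys.\ 29 (2017), arXiv:1608.00253.

\bibitem{BDG} M. Bischoff, S. Del Vecchio, L. Giorgetti, {\it Compact hypergroups from discrete subfactors}, J. Funct.\ Anal.\ 281 (2021), arXiv:2007.12384.

\bibitem{BKL} M. Bischoff, Y. Kawahigashi, R. Longo, {\it Characterization of 2D rational local conformal nets and its boundary conditions: the maximal case}, arXiv:1410.8848.

\bibitem{BKLR} M. Bischoff, Y. Kawahigashi, R. Longo, K.-H. Rehren, {\it Tensor categories and endomorphisms of von Neumann algebras (with applications to Quantum Field Theory)}, arXiv:1407.4793.

\bibitem{BKLR2} M. Bischoff, Y. Kawahigashi, R. Longo, K.-H. Rehren, {\it Phase boundaries in algebraic conformal QFT}, arXiv:1405.7863.

\bibitem{BEK99} J. B\"ockenhauer, D.E. Evans, Y. Kawahigashi, {\it On $\alpha$-induction, chiral generators and modular invariants for subfactors}, Commun.\ Math.\ Phys.\ 208, 429--487 (1999).

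\bibitem{BEK01} J. B\"ockenhauer, D.E. Evans, Y. Kawahigashi, {\it Longo--Rehren subfactors arising from $\alpha$-induction}, Publ.\ RIMS 37, 1--35 (2001).

\bibitem{Da} A. Davydov, {\it Centre of an algebra}, Adv.\ Math.\ 225, 319--348 (2010).

\bibitem{DG} S. Del Vecchio, L. Giorgetti, {\it Infinite index extensions of local nets and defects}, Rev.\ Math.\ Phys.\ 30 (2018), arXiv:1703.03605.

\bibitem{DE} F. Divi, D.V. Else, {\it Fractionalized excitations in gapless topological phases}, arXiv:2612.02586.

\bibitem{DR} S. Doplicher, J.E. Roberts, {\it A new duality theory for compact groups}, Invent.\ Math.\ 98, 157--218 (1989).

\bibitem{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, {\it On braided fusion categories I}, Selecta Math.\ 16, 1--119 (2010).

\bibitem{FFRS} J. Fr\"ohlich, J. Fuchs, I. Runkel, C. Schweigert, {\it Correspondences of ribbon categories}, Adv.\ Math.\ 199, 192--329 (2006).

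\bibitem{FSS} J. Fuchs, C. Schweigert, C. Stigner, {\it The classifying algebra for defects}, arXiv:1007.0401.

\bibitem{GR} T. Gannon, B.C. Rayhaun, {\it Hypergroup symmetry in relative quantum field theories and chiral algebras}, arXiv:2606.05279.

\bibitem{HBJP} P. Huston, F. Burnell, C. Jones, D. Penneys, {\it Composing topological domain walls and anyon mobility}, arXiv:2208.14018.

\bibitem{I} M. Izumi, {\it The structure of sectors associated with Longo--Rehren inclusions I}, Commun.\ Math.\ Phys.\ 213, 127--179 (2000).

\bibitem{JFR} T. Johnson-Freyd, D. Reutter, {\it Minimal nondegenerate extensions}, arXiv:2105.15167.

\bibitem{KR} L. Kong, I. Runkel, {\it Morita classes of algebras in modular tensor categories}, Adv.\ Math.\ 219, 1548--1576 (2008).

\bibitem{L94} R. Longo, {\it A duality for Hopf algebras and for subfactors}, Commun.\ Math.\ Phys.\ 159, 133--150 (1994).

\bibitem{LR95} R. Longo, K.-H. Rehren, {\it Nets of subfactors}, Rev.\ Math.\ Phys.\ 7, 567--597 (1995).

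\bibitem{LRo} R. Longo, J.E. Roberts, {\it A theory of dimension}, K-Theory 11, 103--159 (1997).

\bibitem{Ma} T. Masuda, {\it Generalization of Longo--Rehren construction to subfactors of infinite depth and amenability of fusion algebras}, J. Funct.\ Anal.\ 171, 53--77 (2000).

\bibitem{Mu} M. M\"uger, {\it From subfactors to categories and topology II. The quantum double of tensor categories and subfactors}, J. Pure Appl.\ Algebra 180, 159--219 (2003).

\bibitem{NY} S. Neshveyev, M. Yamashita, {\it Drinfeld center and representation theory for monoidal categories}, Commun.\ Math.\ Phys.\ 345, 385--434 (2016), arXiv:1501.07390.

\bibitem{PSV} S. Popa, D. Shlyakhtenko, S. Vaes, {\it Cohomology and $L^2$-Betti numbers for subfactors and quasi-regular inclusions}, Int.\ Math.\ Res.\ Not.\ 2018, 2241--2331.

\bibitem{R} K.-H. Rehren, {\it Canonical tensor product subfactors}, Commun.\ Math.\ Phys.\ 211, 395--406 (2000).

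\bibitem{Y} S. Yamagami, {\it C*-tensor categories and free product bimodules}, J. Funct.\ Anal.\ 197, 323--346 (2003).

\end{thebibliography}
\end{document}
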